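# The −4.4 eV band in CdTe(100): a branch point at X₆, and sharp bounds on its peak for every surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nondispersive band B–4 of CdTe(100) at normal emission, in the $sp^3s^*$ model with spin–orbit coupling in which it was described as a pole of the bulk-projected Green's function. We prove that it is a branch point of that function, located at the bulk level X₆ = −4.39 eV. Neither ideal termination has a state at this edge, and coherent emission vanishes there at every photon energy. Emission summed incoherently over an escape depth $\ell$ has a peak for *every* surface, however reconstructed. For large $\ell$, the part carried by extended states peaks within $(2+\sqrt5)D/\ell^2$ of X₆, where $D=0.98$ eV. This constant and our lower bound on the peak height are optimal.

## I. INTRODUCTION

Photoemission from CdTe(100) shows a band that does not disperse. Niles and Höchst [1] placed it at −4.4 eV and Gawlik *et al.* [2] at −4.6 eV. Olguín and Baquero [3] called it B–4 and computed it for ideally truncated crystals. They identified it as a pole of the bulk-projected Green's function, that is, a bulk state created by the surface. They later found similar bands in other compounds and noted that the energies match bulk levels at X [4].

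A competing account attributes such bands to the singularity of the one-dimensional density of states at a critical point [5]. It has been applied to CdTe(111) [6]. A surface can remove that singularity, however. For one-band crystals this is known for the local density of states [7], and Kuzian and Krasovskii [8] showed it for the one-step photocurrent. In a realistic model the outcome depends on whether the surface has a state at threshold. To our knowledge this has not been proved either way for CdTe, and there is no bound on what survives at a nonideal surface.

Here we settle both questions at normal emission and show that B–4 is not a pole. Several tools are borrowed. We bound a Hamiltonian by local terms as in Ref. [9], and use the ground-state representation [10] and transfer matrices [11]. Estimates uniform in an unknown boundary go back to Weyl's circles [12] and to the nearsightedness bounds of Prodan and Kohn [13]. The new results are the binding criterion for the full spin–orbit model and the optimal bounds on the peak.

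Section II sets up the model and proves two lemmas. Section III contains the results and Section IV the conclusions. The parameters and the arithmetic, done by hand, are in the Appendix.

## II. METHOD

### A. The Hamiltonian

We use the nearest-neighbor $sp^3s^*$ model [14] with spin–orbit coupling [15] and the CdTe parameters of Refs. [3,4]. Let $z$ be the surface normal and $\mathbf k_\parallel=0$. The twofold rotation about $z$ splits the problem into two time-reversed copies, and we keep one. On each anion ($a$) and cation ($c$) its orbitals are

$$s\!\uparrow,\quad s^*\!\uparrow,\quad z=p_z\!\uparrow,\quad u=(p_x+ip_y)\!\downarrow/\sqrt2,\quad w=i(p_x-ip_y)\!\downarrow/\sqrt2 .$$

The on-site matrix $\varepsilon$ has diagonal $(E_s,E_{s^*},E_p,E_p-\lambda,E_p+\lambda)$ and $\varepsilon_{zu}=-\sqrt2\lambda$. After changing the signs of whole layers, an anion layer couples to its two neighboring layers through $\frac12(P\pm Q)$. We call these the $\pm$ bonds. With the anion index first, the nonzero elements are

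$$P_{sz}=V^{ac}_{sp},\quad P_{s^*z}=V^{ac}_{s^*p},\quad P_{zs}=-V^{ca}_{sp},\quad P_{zs^*}=-V^{ca}_{s^*p},\quad P_{uw}=P_{wu}=V_{xy},$$
$$Q_{ss}=V_{ss},\qquad Q_{zz}=Q_{uu}=Q_{ww}=V_{xx}.$$

The Bloch matrix $H(\kappa)$ has anion–cation block $P\cos\frac\kappa2+iQ\sin\frac\kappa2$. Here $\kappa$ is the phase per bilayer, and $\kappa=0$ is the X point.

Divide the orbitals into $\mathcal A=\{s_c,s_c^*,z_a,u_a,w_c\}$ and $\mathcal B=\{s_a,s_a^*,z_c,u_c,w_a\}$. The matrices $\varepsilon$ and $P$ preserve these classes and $Q$ exchanges them, so $H(0)=H_{\mathcal A}\oplus H_{\mathcal B}$.

The graph of $H_{\mathcal A}$ is a tree. Its lowest eigenvalue $E_X$, the X₆ level, is therefore simple, and its real unit eigenvector $x$ has no zero component in $\mathcal A$. This eigenvalue is the lowest root of

$$E_p^a-E=\frac{(V^{ca}_{sp})^2}{E_s^c-E}+\frac{(V^{ca}_{s^*p})^2}{E_{s^*}^c-E}+\frac{2\lambda_a^2}{E_p^a-\lambda_a-E-V_{xy}^2/(E_p^c+\lambda_c-E)},\tag{2.1}$$

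which is $E_X=-4.389$ eV.

### B. Decomposition into bonds

A prime denotes deletion of the orbitals $s_a$. Let $\hat P,\hat Q$ be the symmetric matrices with anion–cation blocks $P,Q$. Define a symmetric on-site matrix $K$ by

$$K_{z_cs_c}=-V_{xx}\frac{x_{z_a}}{x_{s_c}},\qquad K_{u_cs_c}=-V_{xx}\frac{x_{u_a}}{x_{s_c}},\qquad K_{w_az_a}=-V_{xx}\frac{x_{w_c}}{x_{z_a}},$$

and assign to each $\pm$ bond the matrix

$$M_\pm=\tfrac12\big[\varepsilon-E_X+\hat P\pm(\hat Q+K)\big]' .$$

An interior layer belongs to one bond of each sign, so $K$ cancels in the sum over bonds. At an ideal surface the outermost layer lacks one bond. Let $R$ be the on-site block that this bond's $M$ would have on that layer.

Let $\Gamma$ be $-1$ on $s_a$ and $+1$ elsewhere. The couplings between $s_a$ and the other orbitals cancel in the following expression, which gives

$$\mathrm{Re}\langle\Gamma\psi,(H-E)\psi\rangle=\sum_{\rm bonds}\psi^\dagger M_\pm\psi+\psi_{\rm top}^\dagger R\,\psi_{\rm top}+(E_X-E)\|\psi'\|^2+(E-E_s^a)\|\psi_{s_a}\|^2 .\tag{2.2}$$

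In the infinite crystal the $R$ term is absent.

**Lemma 1.** *$M_\pm\ge0$, and its kernel is spanned by $x$.*

*Proof.* The ground-state representation on the tree is

$$\psi_{\mathcal A}^\dagger(H_{\mathcal A}-E_X)\psi_{\mathcal A}=\sum_{{\rm edges}\ ij}|H_{ij}x_ix_j|\,\Big|\frac{\psi_i}{x_i}-\frac{\psi_j}{x_j}\Big|^2 .$$

For the edges $(z_a,s_c)$, $(u_a,z_a)$, $(w_c,u_a)$, call the weights $g_1,g_2,g_3$ and the differences $\Delta_1,\Delta_2,\Delta_3$. By the choice of $K$, the vector $(\hat Q+K)'\psi_{\mathcal A}$ has only the components

$$V_{xx}x_{z_a}\Delta_1,\qquad V_{xx}x_{u_a}(\Delta_1+\Delta_2),\qquad V_{xx}x_{w_c}(\Delta_2+\Delta_3)$$

on $z_c,u_c,w_a$, respectively.

The Appendix shows that $H'_{\mathcal B}-E_X\ge{\rm diag}(b_{s^*},b_z,b_u,b_w)>0$ with

$$\Theta\equiv V_{xx}^2\left[\frac{x_{z_a}^2}{b_zg_1}+\frac{x_{u_a}^2}{b_u}\Big(\frac1{g_1}+\frac1{g_2}\Big)+\frac{x_{w_c}^2}{b_w}\Big(\frac1{g_2}+\frac1{g_3}\Big)\right]<1 .\tag{2.3}$$

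Complete the squares in $\psi_{\mathcal B}$. By the Cauchy–Schwarz inequality, the negative remainder is at most $\Theta\sum_ig_i|\Delta_i|^2$ in size. Hence $M_\pm\ge0$. The form vanishes exactly when all four edge differences and $\psi'_{\mathcal B}$ vanish. ∎

### C. Solutions near the edge

Apply Eq. (2.2), per bilayer, to a Bloch wave. There is no band in $(E_s^a,E_X)$. At $E_X$ the only Bloch state is $x$, repeated in every bilayer. The band through this state is

$$E(\kappa)=E_X+D\kappa^2+O(\kappa^4),\qquad D=0.98\ {\rm eV},$$

with $D$ evaluated in the Appendix. Write $v=dE/d\kappa$. Denote the Bloch waves by $\phi^\pm_n=x_{\pm\kappa}e^{\pm i\kappa n}$, where $x_\kappa$ is analytic and normalized, $x_{-\kappa}=\overline{x_\kappa}$ and $x_0=x$.

The hopping matrices are invertible, because

$$|\det(P\pm Q)|=|V_{ss}V^{ac}_{s^*p}V^{ca}_{s^*p}(V_{xx}^2-V_{xy}^2)|\neq0 .$$

The bilayer amplitudes $\psi_n\in\mathbb C^{10}$ therefore obey $\psi_{n+1}=T(E)\psi_n$. The characteristic polynomial of $T$, in the variable $e^{i\kappa}$, is proportional to $e^{5i\kappa}\det[H(\kappa)-E]$, and its roots come in reciprocal pairs. At $E_X$ there is a double root 1, with four roots inside the unit circle and four outside.

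The corresponding spectral projections $\Pi_0,\Pi_<,\Pi_>$ are analytic for $|E-E_X|\le\delta$, for some $\delta>0$. They satisfy $\|T^n\Pi_<\|\le C\varrho^n$ with $\varrho<1$. Throughout, $C$ denotes a constant that may change from line to line.

We take $\delta$ so small that $0<\kappa\le\frac12$ and $v>0$ in the *window* $E_X<E\le E_X+\delta$. There the range of $\Pi_0$ is spanned by $x_{\pm\kappa}$.

### D. Surfaces and spectra

A *surface* is any bounded self-adjoint Hamiltonian containing the half-chain of bilayers $n\ge0$, in which every layer of the chain except the outermost has exactly its bulk matrix elements. The outermost layer may be altered and coupled to any other degrees of freedom.

This definition covers relaxed layers, adsorbates, spin mixing, and reconstruction or disorder with any lateral period. In the last two cases the folded values of $\mathbf k_\parallel$ are among the other degrees of freedom.

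Let $\rho_{nm}(dE)$ be the bilayer blocks of the spectral measure, and let $N_n={\rm tr}\,\rho_{nn}$. For an escape depth of $\ell$ bilayers we consider two signals:

$$J=\sum_{n,m}f_n^\dagger\rho_{nm}f_m,\qquad I_\ell=\sum_{n\ge0}\tau^nN_n .$$

Here $\tau=e^{-1/\ell}$ and $f_n=\zeta^n\hat e$, with $\zeta=e^{iq-1/(2\ell)}$ and $\hat e$ a unit vector.

The signal $J$ is coherent emission into a damped final state, whose wave number $q$ is set by the photon energy. Giving each $f_n$ an independent random phase and summing over an orthonormal basis of $\hat e$ turns $J$ into $I_\ell$. This is a layerwise idealization of the loss of coherence discussed by Shevchik [16]. With bulk densities in every layer, $I_\ell$ would equal $I^b_\ell=1/[\pi v(1-\tau)]$.

**Lemma 2.** *For every surface there is a function $r(E)$ with $|r|\le1$ such that, in the window,*

$$N_n=\sigma_n+\nu_n,\qquad \sigma_n=\big[1+{\rm Re}(re^{2i\kappa n})\big]\frac{dE}{\pi v},\qquad \int|\nu_n|\le C\varrho^n .\tag{2.4}$$

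*The constants do not depend on the surface.*

*Proof.* The bulk equations give $\rho_{nm}=T^n\rho_{00}T^{\dagger m}$. Write $\rho_{00}=FF^\dagger\mu(dE)$, where $\mu=N_0$ and $F(E)$ has Hilbert–Schmidt norm 1. Each $N_n=\|T^nF\|^2\mu$ has total mass 10. Hence $\sum_n(1+n)^{-2}\|T^nF\|^2$ is finite $\mu$-almost everywhere, which forces $\Pi_>F=0$.

Define $\sigma_n=\|T^n\Pi_0F\|^2\mu$. Since $\|T^n\Pi_<F\|\le C\varrho^n$, the Cauchy–Schwarz inequality gives the bound on $\nu_n$. The columns of $\Pi_0F$ have the form $\alpha_jx_{-\kappa}+\beta_jx_\kappa$. Thus

$$\sigma_n=[A+{\rm Re}(Be^{2i\kappa n})]\,\mu,\qquad A=\sum_j(|\alpha_j|^2+|\beta_j|^2),\qquad |B|\le A .$$

The moments of $N_n$ up to order $2n$ equal those of the bulk. So $N_n$, and with it $\sigma_n$, tends weakly to $dE/(\pi v)$ in the window. Averaging over $n$ removes the oscillating term on compact subintervals. It follows that $A\mu=dE/(\pi v)$, and we put $r=B/A$. ∎

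Suppose the surface admits, up to a factor, just one bounded solution $\psi=\alpha\phi^-+\beta\phi^++(\text{decaying part})$, with $(\alpha,\beta)\ne0$. Then all columns of $F$ are proportional to $\psi_0$, and

$$\rho_{nm}=\frac{\psi_n\psi_m^\dagger}{|\alpha|^2+|\beta|^2}\,\frac{dE}{\pi v}.\tag{2.5}$$

## III. RESULTS

We treat in turn the infinite crystal, the ideal surfaces and an arbitrary surface. It is convenient to use $y=\kappa\ell$, so that $E-E_X\simeq Dy^2/\ell^2$, and the unit of intensity $I_*=\ell^2/(2\pi D)$.

### A. The bulk-projected Green's function

**Theorem 1.** *At $\mathbf k_\parallel=0$ the bulk-projected Green's function $G_b$ has no pole at any real energy. As $E$ increases to $E_X$,*

$$G_b(E)=-\frac{xx^T}{2\sqrt{D(E_X-E)}}+O(1).\tag{3.1}$$

*Proof.* We have $G_b=\int\frac{d\kappa}{2\pi}[E-H(\kappa)]^{-1}$. A pole requires a band that is constant in $\kappa$. The characteristic polynomial of $T$ would then vanish identically, which is impossible.

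By Sec. II C, only the band $E(\kappa)$ near $\kappa=0$ contributes a singular term at $E_X$. Replacing $E(\kappa)$ by its parabola and $x_\kappa$ by $x$ changes the integral by a bounded amount, since the term linear in $\kappa$ is odd. The remaining integral gives Eq. (3.1). ∎

The real part of $G_b$ does diverge at −4.39 eV, on the orbitals $s_c$ and $z_a$ mainly, so a numerical search can register a pole. But this energy carries no discrete weight, and the singularity belongs to the infinite crystal.

### B. The ideal surfaces

**Theorem 2.** *Take either ideal termination. Add to its outermost layer a Hermitian matrix $V$ with $V_{s_as_a}\le0$ and $R+V'>0$. The latter condition holds whenever $V\ge-1.45$ eV for Cd termination, or $V\ge-2.0$ eV for Te termination. Then:*

*(a) There is no spectrum in $(E_s^a,E_X)$, and no nonzero bounded solution at $E_X$.*

*(b) In an interval above $E_X$, with $C$ independent of $q$ and $\ell$,*

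$$J(E)\le\frac{C\sqrt{E-E_X}}{|1-\zeta e^{i\kappa}|^2\,|1-\zeta e^{-i\kappa}|^2}.\tag{3.2}$$

*(c) In the same interval, $I_\ell/I_*=4y/(1+4y^2)+O(1/\ell)$.*

*Proof.* The numerical thresholds are lower bounds on $R$, derived in the Appendix.

(a) Use Eq. (2.2) with $R+V'$ in place of $R$. The condition on $V_{s_as_a}$ only increases its right side. For $E_s^a<E<E_X$ that side is at least $\min(E_X-E,\,E-E_s^a)\|\psi\|^2$, so $E$ is not in the spectrum.

A bounded solution at $E_X$ is a multiple of $x$ plus a decaying part. Multiply it by a cutoff $\chi$ that falls linearly from 1 to 0 between depths $L$ and $2L$. In that region $\Gamma\psi-\psi$ is exponentially small. Up to such terms, the left side of Eq. (2.2) is

$$-\tfrac12\sum_{i,j}(\chi_i-\chi_j)^2\,\psi_i^\dagger H_{ij}\psi_j=O(1/L),$$

where $i,j$ label layers. Every term on the right side must therefore vanish. Lemma 1 makes $\psi$ a multiple of $x$, and $R+V'>0$ makes this multiple zero.

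(b) The equation on the outermost layer imposes five linear conditions. Restrict them to the five-dimensional space spanned by $\phi^+$ and the decaying solutions. The resulting matrix is analytic in $\kappa$, and by (a) it is invertible at $\kappa=0$.

For small $\kappa$ there is thus, up to a factor, a unique bounded solution $\psi=\phi^-+r_0\phi^++(\text{decaying part})$, analytic in $\kappa$. It vanishes at $\kappa=0$, again by (a). Hence $r_0=-1+O(\kappa)$, and the decaying part is $O(\kappa\varrho^n)$. Summing the geometric series gives

$$\sum_nf_n^\dagger\psi_n=\hat e^\dagger\,\frac{x_{-\kappa}(1-\bar\zeta e^{i\kappa})+r_0x_\kappa(1-\bar\zeta e^{-i\kappa})}{(1-\bar\zeta e^{i\kappa})(1-\bar\zeta e^{-i\kappa})}+O(\kappa).$$

The numerator is $O(\kappa)$ uniformly in $\zeta$, and the denominator has modulus at most 4. Equation (2.5), with $v\simeq2D\kappa$, gives Eq. (3.2).

(c) We have $|\psi_n|^2=4\sin^2\kappa n+O(\kappa|\sin\kappa n|+\kappa^2)$. Insert this in Eq. (2.5) and use $\int_0^\infty e^{-t}\,2\sin^2(yt)\,dt=4y^2/(1+4y^2)$. ∎

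The denominators in Eq. (3.2) become small only near the direct transition $q=\pm\kappa$, which moves with the photon energy. Coherent emission from these surfaces therefore has no singularity at X₆. The incoherent signal peaks at $y=\frac12$, a distance $D/(4\ell^2)$ above X₆ to leading order.

The threshold of 1.45 eV is close to the true one: lowering the outermost Cd layer by 2 eV binds a state. To see this, eliminate $s_a$. This leaves $H'-E$ plus a positive term, and the result is strictly positive for $E_s^a<E<E_X-2$ eV. At $E_X$, its expectation in the cut-off wave $\chi x$ tends to

$$x_c^T(R-2\,{\rm eV})\,x_c=(2.346-2.391)\,x_{z_a}^2\ {\rm eV}<0,$$

where $x_c$ is the cation part of $x$. The operator thus fails to be invertible at some energy in the gap, which is a surface state.

### C. An arbitrary surface

Call $I^0_\ell=\sum_n\tau^n\sigma_n$ the *extended part* of the signal. By Lemma 2, the rest has weight at most $C\varrho^n$ in bilayer $n$. Put

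$$\Phi_\pm(y)=\frac1y\Big[1\pm\frac1{\sqrt{1+4y^2}}\Big],\qquad \gamma=\frac{\sqrt5-1}2 .$$

**Theorem 3.** *(a) For every surface and every $\ell\ge2$, in the window,*

$$\Big|\frac{I^0_\ell}{I^b_\ell}-1\Big|\le\frac{1-\tau}{|1-\tau e^{2i\kappa}|},\qquad \frac{I_\ell}{I^b_\ell}\ge c_\ell\Big[1-\frac{1-\tau}{|1-\tau e^{2i\kappa}|}\Big],\tag{3.3}$$

*where $c_\ell=1-O(\ell^{-1}\ln\ell)$ is independent of the surface.*

*(b) As $\ell\to\infty$, uniformly over all surfaces, both $I_\ell$ and $I^0_\ell$ reach the height*

$$\big(2\gamma^{5/2}-o(1)\big)I_*,\qquad 2\gamma^{5/2}=0.6005\ldots,$$

*and $I^0_\ell$ takes its largest values in the window only where*

$$E-E_X\le\big(2+\sqrt5+o(1)\big)\,D/\ell^2 .\tag{3.4}$$

*(c) Neither constant in (b) can be improved.*

At any fixed distance from $E_X$, $I_\ell^0$ is only of order $\ell$. A height of order $\ell^2$ is therefore a true peak.

*Proof of (a).* The first inequality follows by summing Eq. (2.4). For the second, let $S^2=\sum_n\tau^n\|T^nF\|^2$, so that $I_\ell=S^2\mu$. The term $n=0$ shows that $S\ge1$. For any integer $n_0\ge0$, the triangle inequality gives

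$$\Big(\sum_{n\ge n_0}\tau^n\|T^n\Pi_0F\|^2\Big)^{1/2}\le S+C\varrho^{n_0}\le(1+C\varrho^{n_0})S .$$

Square this, multiply by $\mu$ and sum Eq. (2.4) from $n_0$. We obtain Eq. (3.3) with $c_\ell=\tau^{n_0}(1+C\varrho^{n_0})^{-2}$. Now choose $n_0=\lceil\ln\ell/|\ln\varrho|\rceil$.

*Proof of (b).* For $y$ bounded away from zero, Eq. (3.3) confines $I^0_\ell/I_*$ between the envelopes $(2D\kappa/v)[\Phi_\pm+O(1/\ell)]$. The lower envelope, times $c_\ell$, also bounds $I_\ell/I_*$. The factor $2D\kappa/v$ is bounded in the window and tends to 1 for bounded $y$.

With $t=(1+4y^2)^{-1/2}$,

$$\Phi_\pm^2=4t^2\,\frac{1\pm t}{1\mp t}.$$

The maximum of $\Phi_-^2$ occurs where $1-t^2=t$, that is, at $t=\gamma$, and equals $4\gamma^5$. The function $\Phi_+$ decreases strictly to zero as $y$ grows. Since $1+\gamma^3=2\gamma$ and $1-\gamma^3=2\gamma^2$, we have $\Phi_+^2=4\gamma^5$ at $t=\gamma^3$. This is the point $y^2=\gamma^{-3}=2+\sqrt5$. Beyond it, the upper envelope lies below the maximum of the lower one.

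*Proof of (c).* We construct surfaces that approach the bounds. Take Cd termination with

$$V=-R+s\,\eta\eta^T,\qquad \eta=x_c/|x_c|^2,$$

where $s$ is a small real number. At $s=0$ the constant wave $x$ is a solution at $E_X$. The cutoff argument of Theorem 2(a) shows that it is the only bounded one.

The combinations $\mathsf C=(\phi^++\phi^-)/2$ and $\mathsf S=(\phi^+-\phi^-)/(2i\kappa)$ are real and analytic in $E$. Let $W$ be the Wronskian of two solutions, so that $iW(\phi^+,\phi^+)$ is the current $v$. Then $W(\mathsf C,\mathsf S)=-v/(2\kappa)$, which tends to $-D$ at the edge.

Consider a solution $\psi=c\,\mathsf C+d\,\mathsf S+(\text{decaying part})$ at $E_X$. Green's identity with $x$ gives $Dd=s\,\eta^T\psi_{\rm top}$. In particular $d=0$ when $s=0$. The five boundary conditions thus have full rank on this six-dimensional space at $(E,s)=(E_X,0)$. Nearby they have one solution, analytic in $(E,s)$, with

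$$c=1,\qquad d=s/D+O(s^2+|E-E_X|).$$

Now take $s=Dm/\ell$ with $m$ and $y$ bounded. Then $\psi_n=x[\cos\kappa n+(\ell d/y)\sin\kappa n]+O(1/\ell)$, where $\ell d=m+O(1/\ell)$. By Eq. (2.5), both $I_\ell/I_*$ and $I_\ell^0/I_*$ tend to

$$\frac{2y\,(1+2y^2+2m+2m^2)}{(1+4y^2)(y^2+m^2)}.\tag{3.5}$$

The convergence is uniform as long as $y^2+m^2$ stays away from zero. Substitution shows that (3.5) equals $\Phi_\pm(y)$ when

$$m=m_\pm(y)\equiv-\tfrac12\pm\sqrt{y^2+\tfrac14}.$$

An energy-dependent $m$ is produced by adsorbate levels. Place levels at $E_X+D\xi_k/\ell^2$, and couple them to $\eta$ with squared amplitudes $D^2c_k/\ell^3$. Eliminating them gives

$$m=m_0+\sum_k\frac{c_k}{(E-E_X)\ell^2/D-\xi_k}\ \longrightarrow\ m_0+\sum_k\frac{c_k}{y^2-\xi_k},\qquad c_k>0 .$$

Finite sums of this form, with $\xi_k<-\frac14$, approximate $m_-$ uniformly on bounded ranges of $y$. This follows by truncating and discretizing

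$$\sqrt\omega=\frac1\pi\int_0^\infty\Big[t^{-1/2}-\frac{t^{1/2}}{\omega+t}\Big]dt,\qquad\omega=y^2+\tfrac14 .$$

Such surfaces follow $\Phi_-$ as closely as we wish. Large $y$ is controlled by the upper envelope, and the decaying part there is negligible because $I_\ell^0$ alone must satisfy (b). The height $2\gamma^{5/2}$ is therefore optimal.

Finally, choose any $y_0$ with $0<y_0^2<2+\sqrt5$, and add one level at $\xi=y_0^2$ with very small weight. Outside a narrow interval around $y_0$ the spectrum is almost unchanged. Inside it, $m$ passes through $m_+$, so the spectrum rises to nearly $\Phi_+(y_0)>2\gamma^{5/2}$. The maximum then lies in that interval, and Eq. (3.4) is optimal. ∎

Parts (a) and (b) use only the facts of Sec. II C. They hold at any simple quadratic band edge of a layered tight-binding crystal with invertible hopping, when no other band is present at that energy.

## IV. CONCLUSIONS

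At normal emission, B–4 is the X₆ branch point of the infinite crystal. The surface does not create it. An ideal surface removes it from coherent emission, and the outermost layer must be lowered by more than 1.45 eV before a state can split off.

The band appears when emission from different layers adds incoherently, and then no surface can remove it at large escape depth. This accounts for its independence of termination and photon energy. It also suggests a test: on a well-ordered unreconstructed surface, B–4 should grow relative to the direct transitions as interlayer coherence is lost.

These are one-electron results at $\mathbf k_\parallel=0$, without a hole lifetime. Equation (3.3) holds at finite depth, while the constants in Theorem 3(b) are limits for large $\ell$. We have not evaluated $C$, $\varrho$ or $\delta$, and we do not explain the 0.2 eV difference between the two experiments.

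## REFERENCES

[1] D. W. Niles and H. Höchst, Phys. Rev. B **43**, 1492 (1991).
[2] K.-U. Gawlik *et al.*, Acta Phys. Pol. A **82**, 355 (1992).
[3] D. Olguín and R. Baquero, Phys. Rev. B **50**, 1980 (1994); cond-mat/9403062.
[4] D. Olguín and R. Baquero, cond-mat/9501092.
[5] T. Grandke, L. Ley and M. Cardona, Phys. Rev. B **18**, 3847 (1978).
[6] J. Ren *et al.*, Phys. Rev. B **91**, 235303 (2015).
[7] D. Kalkstein and P. Soven, Surf. Sci. **26**, 85 (1971).
[8] R. O. Kuzian and E. E. Krasovskii, arXiv:1606.01636.
[9] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).
[10] R. L. Frank, B. Simon and T. Weidl, Commun. Math. Phys. **282**, 199 (2008).
[11] D. H. Lee and J. D. Joannopoulos, Phys. Rev. B **23**, 4988 (1981).
[12] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000).
[13] E. Prodan and W. Kohn, Proc. Natl. Acad. Sci. USA **102**, 11635 (2005).
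[14] P. Vogl, H. P. Hjalmarson and J. D. Dow, J. Phys. Chem. Solids **44**, 365 (1983).
[15] D. J. Chadi, Phys. Rev. B **16**, 790 (1977).
[16] N. J. Shevchik, Phys. Rev. B **16**, 3428 (1977).

## APPENDIX

All energies are in eV. The parameters are those tabulated in Ref. [4], where the $s^*$ energies are labeled $V_{s^*s^*}$.

| | $E_s$ | $E_p$ | $E_{s^*}$ | $\lambda$ |
|---|---|---|---|---|
| Te | −8.19210 | 0.32790 | 10.44540 | 0.32267 |
| Cd | −0.95000 | 6.93790 | 6.62960 | 0.07567 |

| $V_{ss}$ | $V_{xx}$ | $V_{xy}$ | $V_{sp}^{ac}$ | $V_{sp}^{ca}$ | $V_{s^*p}^{ac}$ | $V_{s^*p}^{ca}$ |
|---|---|---|---|---|---|---|
| −5.00000 | 2.13600 | 4.52817 | 3.31200 | 3.63824 | 2.52468 | 2.94540 |

*The level.* The left side of Eq. (2.1) minus its right side is $+0.0026$ at $E=-4.39$ and $-0.0197$ at $E=-4.38$. All denominators are positive there, so this is the lowest root. Rescaling to $x_{z_a}=1$,

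$$x_{s_c}=1.058,\quad x_{s^*_c}=0.267,\quad x_{u_a}=0.176,\quad x_{w_c}=-0.0698 .$$

Then $|x|^2=2.227$, $|x_c|^2=1.1957$ and $(g_1,g_2,g_3)=(3.85,\,0.0802,\,0.0556)$.

*Condition (2.3).* On $(s_a^*,z_c,u_c,w_a)$, the matrix $H_{\mathcal B}'-E_X$ is tridiagonal. Its diagonal is $(14.83,\,11.33,\,11.25,\,5.039)$, and its off-diagonal entries have moduli $2.525$, $0.107$ and $4.528$. Apply $2|\psi_i\psi_j|\le t|\psi_i|^2+|\psi_j|^2/t$ to these three entries with $t=5$, $1$ and $1.5$. This gives $b=(2,\,10.7,\,4.3,\,2.0)$, and

$$\Theta\le4.563\,(0.025+0.092+0.075)<0.88 .$$

*The surface term.* On Cd, $2R$ couples $s_c$, with diagonal entry $3.439$, to the $p$ orbitals, whose block is at least $11.175$. The coupling has norm $2.050$. The resulting $2\times2$ matrix has lowest eigenvalue $2.929$, so $R>1.46$. On Te the corresponding numbers are $4.071$ for the $(z_a,u_a)$ block, $5.039$ for $w_a$, and $0.149$ for the coupling. They give $R>2.02$. The $s^*$ entries are decoupled and larger. Also, $x_c^TRx_c=2.346$.

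*The curvature.* Second-order perturbation theory gives

$$4D|x|^2=\tfrac12x^T(\varepsilon-E_X)x-h^T(H_{\mathcal B}-E_X)^{-1}h,\qquad h=(Qx_c,\,-Q^Tx_a),$$

where $x_a$ is the anion part of $x$. The first term is $4.692$. On $(s_a,s_a^*,z_c,u_c,w_a)$ we have $h=(-5.290,\,0,\,-2.136,\,-0.376,\,-0.149)$. Eliminating $s_a,s_a^*,w_a,u_c,z_c$ in that order gives

$$h^T(H_{\mathcal B}-E_X)^{-1}h=-7.358+0+0.004+0.008+3.303=-4.043 .$$

Hence $D=0.98$.
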